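\documentclass{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\PM}{{\rm PM}}
\newcommand{\Catal}{{\rm Catal}}

\begin{document}

\title{An elementary counterexample to catalysis in the weak trace class ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If positive operators $A,B$ satisfy $\Tr(B^p)\leq\Tr(A^p)$ for all $p>1$, is $B$ a limit of operators which $A$ submajorizes with the help of a trace class catalyst? Aubrun, Sukochev and Zanin used Dixmier traces to show that the answer is negative in $\mathcal{L}_{1,\infty}$. We give a one-page proof of their theorem, based on counting eigenvalues and on the inequality $(1-t)^2\geq0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact operator on a separable Hilbert space, with singular values $\mu(0,X)\geq\mu(1,X)\geq\cdots$. For every $N\geq1$, the formula
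$$S_N(X)=\sum_{k=0}^{N-1}\mu(k,X)$$
defines a norm, the Ky Fan norm \cite{Fan}. When $X\geq0$, it is the largest sum of at most $N$ eigenvalues of $X$, counted with multiplicity. Hardy--Littlewood submajorization $B\prec\prec A$ means that $S_N(B)\leq S_N(A)$ for all $N$. We write $(\mathcal{L}_p,\|\cdot\|_p)$ for the Schatten ideals and $\mathcal{L}_{1,\infty}$ for the weak trace class ideal, which consists of the compact operators with finite quasi-norm
$$\|X\|_{1,\infty}=\sup_{k\geq0}(k+1)\mu(k,X).$$

Jonathan and Plenio \cite{JP} discovered that $B\otimes C\prec\prec A\otimes C$ may hold while $B\prec\prec A$ fails. In quantum information theory, such a $C$ is known as a \emph{catalyst}. For finite rank operators, the existence of a catalyst is governed, up to approximation, by the norms $\|\cdot\|_p$ (see \cite{AN,Klimesh,Turgut}). Aubrun, Sukochev and Zanin \cite{ASZ} studied the same problem in infinite dimensions. For $\mathcal{I}=\mathcal{L}_1$ or $\mathcal{I}=\mathcal{L}_{1,\infty}$ and for $0\leq A\in\mathcal{I}$, set
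\begin{align*}
\PM(A,\mathcal{I})&=\{0\leq B\in\mathcal{I}:\ \Tr(B^p)\leq\Tr(A^p)\text{ for all }p>1\},\\
\Catal(A,\mathcal{I})&=\{0\leq B\in\mathcal{I}:\ B\otimes C\prec\prec A\otimes C\text{ for some }0\leq C\in\mathcal{L}_1,\ C\neq0\},
\end{align*}
and let $\overline{\Catal}(A,\mathcal{I})$ be the closure of the second set in $\mathcal{I}$. For $p>1$, the norm $\|\cdot\|_p$ is monotone under submajorization and multiplicative on tensor products. It is also continuous on $\mathcal{I}$, because $\|X\|_p\leq\zeta(p)^{1/p}\|X\|_{1,\infty}$ and $\|X\|_{1,\infty}\leq\|X\|_1$. Hence
\begin{equation}\label{inclusion}
\overline{\Catal}(A,\mathcal{I})\subset\PM(A,\mathcal{I}).
\end{equation}

\begin{quest}[\cite{ASZ}]\label{question}
Is the inclusion \eqref{inclusion} always an equality?
\end{quest}

Our purpose is to give a simple proof of the main theorem of \cite{ASZ}.

\begin{thm}[{\cite[Theorem 5]{ASZ}}]\label{main}
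For some $0\leq A\in\mathcal{L}_{1,\infty}$, the set $\overline{\Catal}(A,\mathcal{L}_{1,\infty})$ is a proper subset of $\PM(A,\mathcal{L}_{1,\infty})$.
\end{thm}

We keep two ideas from \cite{ASZ}. One is to separate $B$ from $\Catal(A,\mathcal{L}_{1,\infty})$ by the logarithmic growth of $S_N(B)$. The other is to build $B$ from dyadic scalar blocks indexed by a union of intervals whose lengths are the powers of $4$. Both halves of the argument are, however, carried out differently.

First, the obstruction in \cite{ASZ} is a Dixmier trace. This requires generalized limits, an invariant Hahn--Banach theorem to prove additivity, and a Fubini theorem which rests on a tensor product estimate from \cite{DFWW}. We observe that additivity is not needed. A seminorm suffices, and its monotonicity under catalysis follows from the single line \eqref{chain} below.

Second, the traces of powers are compared in \cite{ASZ} by estimating $\limsup_{s\to0+}s\Tr(B^{1+s})$ through second order Ces\`aro means, after which $A$ is corrected to deal with $p$ away from $1$. We choose $A$ and $B$ so that $\Tr(A^p)-\Tr(B^p)$ is a sum of squares with positive coefficients, see \eqref{squares}. This treats all $p>1$ at once, with no asymptotic analysis.

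The proof of Theorem \ref{main} occupies Sections \ref{section:seminorm} and \ref{section:main}. For completeness, Section \ref{section:L1} gives a self-contained proof of the companion result, which is deduced in \cite{ASZ} from the finite-dimensional theory. That section follows known lines and is not used for Theorem \ref{main}.

\begin{thm}[{\cite[Theorem 4]{ASZ}}]\label{thm-L1}
If $0\leq A\in\mathcal{L}_1$, then $\overline{\Catal}(A,\mathcal{L}_1)=\PM(A,\mathcal{L}_1)$.
\end{thm}

\section{The Dixmier seminorm}\label{section:seminorm}

For $X\in\mathcal{L}_{1,\infty}$, consider the classical quantity (see e.g. \cite{CRSS}, up to normalization)
$$\rho(X)=\limsup_{N\to\infty}\frac{S_N(X)}{\log_2N}.$$
Since $\sum_{k=1}^N1/k\leq1+\log_2N$, we have $\rho(X)\leq\|X\|_{1,\infty}$. Since every $S_N$ is a norm, $\rho$ is a seminorm. Therefore,
\begin{equation}\label{continuity}
|\rho(X)-\rho(Y)|\leq\|X-Y\|_{1,\infty},\quad X,Y\in\mathcal{L}_{1,\infty}.
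\end{equation}

The next lemma takes the place of \cite[Corollary 10]{ASZ}.

\begin{lem}\label{obstruction}
If $0\leq A\in\mathcal{L}_{1,\infty}$ and $B\in\overline{\Catal}(A,\mathcal{L}_{1,\infty})$, then $\rho(B)\leq\rho(A)$.
\end{lem}

\begin{proof}
By \eqref{continuity}, it is enough to treat $B\in\Catal(A,\mathcal{L}_{1,\infty})$. Let $C$ be a catalyst, scaled so that the numbers $c_j=\mu(j,C)$ have sum $1$. For all integers $r,N\geq1$,
\begin{equation}\label{chain}
\Big(\sum_{j<r}c_j\Big)S_N(B)\leq S_{rN}(B\otimes C)\leq S_{rN}(A\otimes C)\leq S_{rN}(A).
\end{equation}
Indeed, the leftmost term is the sum of the $rN$ singular values $c_j\mu(k,B)$, $j<r$, $k<N$, of $B\otimes C$. For the last inequality, take any $rN$ of the singular values $c_j\mu(k,A)$ of $A\otimes C$. Those with a given $j$ add up to at most $c_jS_{rN}(A)$, and we sum over $j$.

Divide \eqref{chain} by $\log_2N$ and let $N\to\infty$ with $r$ fixed. As $\log_2(rN)/\log_2N\to1$, we obtain $(\sum_{j<r}c_j)\rho(B)\leq\rho(A)$. Now let $r\to\infty$.
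\end{proof}

\section{The case of $\mathcal{L}_{1,\infty}$}\label{section:main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D_m$ be $2^{-m}$ times the identity on $\mathbb{C}^{2^m}$, so that $\Tr(D_m)=1$. Throughout this proof, $n$ runs over $1,4,16,\dots$. The intervals $[n,2n)$, $[2n,3n)$, $[3n,4n)$ then partition the positive integers. Set
\begin{align*}
A&=\bigoplus_n\bigoplus_{m=2n}^{3n-1}\big(D_{m-n}\oplus D_m\oplus D_{m+n}\big)\cong\bigoplus_{m\geq1}D_m,\\
B&=\bigoplus_n\bigoplus_{m=2n}^{3n-1}\big(D_m\oplus D_m\oplus D_m\big),
\end{align*}
both viewed as diagonal operators on $\ell_2$. We have $\mu(k,A)=2^{-m}$ for $2^m\leq k+2<2^{m+1}$, so $A\in\mathcal{L}_{1,\infty}$. Being a direct summand of $A\oplus A\oplus A$, the operator $B$ is in $\mathcal{L}_{1,\infty}$ as well.

Let $p>1$ and $x=2^{1-p}\in(0,1)$. Then $\Tr(D_m^p)=x^m$, and so
\begin{equation}\label{squares}
\Tr(A^p)-\Tr(B^p)=\sum_n\sum_{m=2n}^{3n-1}x^{m-n}(1-x^n)^2\geq0.
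\end{equation}
Thus $B\in\PM(A,\mathcal{L}_{1,\infty})$.

It remains to count blocks. The $2^m$ largest eigenvalues of $A$ lie in $D_1,\dots,D_m$. Hence $S_N(A)\leq\lceil\log_2N\rceil$ for $N\geq2$, and $\rho(A)\leq1$. On the other hand, $B$ contains $3(1+4+\dots+n)=4n-1$ blocks $D_m$ with $m<3n$. Their total dimension is at most $3\sum_{m<3n}2^m<2^{3n+2}$. Hence $S_{2^{3n+2}}(B)\geq4n-1$, and
$$\rho(B)\geq\lim_{n\to\infty}\frac{4n-1}{3n+2}=\frac43>\rho(A).$$
By Lemma \ref{obstruction}, $B\notin\overline{\Catal}(A,\mathcal{L}_{1,\infty})$. The inclusion \eqref{inclusion} is therefore strict.
\end{proof}

\begin{rem}
By \eqref{continuity}, the proof shows that $\|B-B'\|_{1,\infty}\geq\frac13$ for every $B'\in\Catal(A,\mathcal{L}_{1,\infty})$.
\end{rem}

\section{The case of $\mathcal{L}_1$}\label{section:L1}

We follow the scheme of Aubrun and Nechita \cite{AN}, who adapted ideas of Kuperberg \cite{Kuperberg}: one compares large tensor powers and then uses the catalyst of Duan, Feng, Li and Ying \cite{DFLY}. The comparison in \cite{AN} relies on Cram\'er's theorem, and it is remarked there that elementary estimates can be used instead. We use the usual typical set argument to show that H\"older's inequality $S_N(X)\leq N^{1-1/p}\|X\|_p$ is almost sharp on tensor powers.

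\begin{lem}\label{reverse}
Let $F\geq0$ have finite rank $d\geq1$. Let $n\geq1$, $X=F^{\otimes n}$ and $K=e^{\sqrt{2dn}}$. For every integer $N\geq1$, there is $p\in[1,\infty]$ such that
$$N^{1-1/p}\|X\|_p\leq2K^2S_N(X).$$
\end{lem}

\begin{proof}
For $1\leq p<\infty$, let $q=(q_1,\dots,q_d)$ list the nonzero eigenvalues of $F^p/\Tr(F^p)$, and put $M_p=\exp(-n\sum_iq_i\log q_i)$. The nonzero eigenvalues of $X^p/\Tr(X^p)$ are the weights of the product probability $\pi=q^{\otimes n}$. Under $\pi$, the random variable $-\log\pi$ has mean $\log M_p$ and variance at most $n\sum_iq_i\log^2q_i\leq nd$. By Chebyshev's inequality, the weights lying in $[1/(KM_p),K/M_p]$ add up to at least $\frac12$, so there are at least $M_p/(2K)$ of them. Each corresponds to an eigenvalue of $X$ which is at least $(KM_p)^{-1/p}\|X\|_p$. Consequently,
$$M_p^{1-1/p}\|X\|_p\leq2K^2S_N(X)\quad\text{whenever }N\geq M_p.$$
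This proves the lemma if $N\geq M_1$ (take $p=1$) or if $N=M_p$ for some $p$. Otherwise $N<M_p$ for all $p$, by continuity. As $p\to\infty$, $M_p$ tends to the multiplicity of the largest eigenvalue of $X$. So in this case $S_N(X)=N\|X\|_\infty$, and we take $p=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-L1}]
The case $A=0$ being trivial, let $A\neq0$ and $B\in\PM(A,\mathcal{L}_1)$. Passing to the limit at the endpoints, we have $\|B\|_p\leq\|A\|_p$ for all $p\in[1,\infty]$. By \eqref{inclusion}, it suffices to show that $G=\theta^2B$ belongs to $\Catal(A,\mathcal{L}_1)$ for every $\theta\in(0,1)$.

Choose a finite rank operator $0\leq F\leq A$ with $\|A-F\|_1\leq(1-\theta)\|A\|_\infty$. For all $p\in[1,\infty]$ we get $\|F\|_p\geq\theta\|A\|_p$, and hence $\|G\|_p\leq\theta\|F\|_p$. In the notation of Lemma \ref{reverse}, take $n$ so large that $2K^2\theta^n\leq1$. For each $N$, the exponent $p$ supplied by the lemma gives
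$$S_N(G^{\otimes n})\leq N^{1-1/p}\|G^{\otimes n}\|_p\leq\theta^nN^{1-1/p}\|F^{\otimes n}\|_p\leq S_N(F^{\otimes n})\leq S_N(A^{\otimes n}).$$
Consider the positive trace class operators
$$C=\bigoplus_{k=0}^{n-1}A^{\otimes k}\otimes G^{\otimes(n-1-k)}\neq0,\qquad R=\bigoplus_{k=1}^{n-1}A^{\otimes k}\otimes G^{\otimes(n-k)}.$$
Since $S_N(Y\oplus R)=\max_{i+j=N}(S_i(Y)+S_j(R))$ for every compact $Y$ (with $S_0=0$), we conclude that
\[G\otimes C\cong G^{\otimes n}\oplus R\prec\prec A^{\otimes n}\oplus R\cong A\otimes C.\qedhere\]
\end{proof}

\end{document}
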